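\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bL}{\boldsymbol{\Lambda}}
\newcommand{\LL}{\boldsymbol{L}}
\newcommand{\FT}{\mathcal{C}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\rHC}{\overline{\mathrm{HC}}}
\newcommand{\DGA}{\mathtt{DGA}}
\newcommand{\cDGA}{\mathtt{CDGA}}
\newcommand{\Ho}{\mathtt{Ho}}
\newcommand{\id}{\mathrm{Id}}

\begin{document}

\title[The stabilization theorem for representation homology]
{A Short Proof of the Stabilization Theorem for Representation Homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The stabilization theorem of Berest and Ramadoss \cite{BR} identifies the
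stable representation homology of an augmented algebra with the graded
symmetric algebra of its reduced cyclic homology. We prove this theorem, for
all augmented DG algebras over a field of characteristic zero, by writing down
a left inverse to the trace map. The inverse views a monomial in matrix entries
as a directed graph and reads off the words along its cycles. The proof
consists of one sign check and one count, and it uses no invariant theory, Hopf
algebra theory or cyclic derivatives. As an application, we show that the
invariant part of representation homology of a bigraded DG algebra is stable in
weight $r$ as soon as $n\ge r$.
\end{abstract}

\maketitle

\section{Introduction}

Traces of words in generic $n\times n$ matrices satisfy many polynomial
relations. Over a field $k$ of characteristic zero, however, none of these
relations holds for all $n$, apart from those due to cyclic symmetry of the
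trace (see \cite{R,P}). This classical fact has a homological counterpart. For
an associative $k$-algebra $A$, Berest, Khachatryan and Ramadoss \cite{BKR}
defined the \emph{representation homology} $\HH_\bullet(A,n)$, which derives the
coordinate ring of the scheme of $n$-dimensional representations of $A$,
together with trace maps from cyclic homology to $\HH_\bullet(A,n)$. When $A$ is
augmented, one can let $n\to\infty$, and the main result of \cite{BR}, called
the \emph{stabilization theorem}, says that the traces then induce an
isomorphism
\begin{equation}\label{intro1}
\bL[\rHC_\bullet(A)]\ \xrightarrow{\ \sim\ }\ \HH_\bullet(A,\infty)^{\Tr}\ .
\end{equation}
Here $\bL$ is the graded symmetric algebra, and the right-hand side is the
homology of the subalgebra generated by traces in the limit.

The proof in \cite{BR} has several stages. A homotopy argument shows that the
trace subalgebra has a derived functor. This subalgebra is given a Hopf
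structure, its primitive elements are found with the help of an Adams
operation, and the Milnor--Moore theorem reduces the problem to linear
independence of traces. The latter is deduced from a calculus of graded cyclic
derivatives, developed in an appendix.

In the present paper, we replace all these stages by one identity. Let $R$ be a
free graded algebra, $\FT(R)$ its space of cyclic words, and $R_n$ the algebra of
polynomials in the entries $x_{ij}$ of generic matrices. Think of $x_{ij}$ as an
arrow from $i$ to $j$ labelled by $x$. If the arrows of a monomial form disjoint
cycles, send it to the product of the words written along these cycles; send
all other monomials to zero. This defines a linear map
$\rho_n: R_n\to\bL[\FT(R)]$, and on products of words of total length $\ell$,
\begin{equation}\label{intro2}
\rho_n\circ\bL\Tr_n\ =\ n(n-1)\cdots(n-\ell+1)\cdot\id\ .
\end{equation}
For example, if $n=2$, then
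\begin{align*}
\Tr(x)\,\Tr(y)&=x_{11}y_{11}+x_{22}y_{22}+x_{11}y_{22}+x_{22}y_{11}
   \ \longmapsto\ 2\,[x][y]\ ,\\
\Tr(xy)&=x_{11}y_{11}+x_{22}y_{22}+x_{12}y_{21}+x_{21}y_{12}
   \ \longmapsto\ 2\,[xy]\ .
\end{align*}
The stabilization theorem follows at once from \eqref{intro2}, and so does the
existence of the derived functor appearing in its statement.

Let us comment on the relation to earlier work. For ungraded free algebras, the
stable independence of traces is a consequence of the Razmyslov--Procesi theorem
\cite{R,P}; it is also treated in \cite[Section~4]{G} and
\cite[Section~11]{CEG}, and for superalgebras in \cite[Section~4]{EG}. In
\cite{BFPRW}, the stabilization theorem is interpreted as the Koszul dual of the
Loday--Quillen--Tsygan theorem, whose coalgebra version is proved in \cite{K} by
invariant theory. The invariant-theoretic route is to polarize, to encode
multilinear products of traces by permutations, to use the linear independence
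of permutations acting on $(k^n)^{\otimes \ell}$ for $n\ge\ell$, and then to
descend to coinvariants of the symmetric group, keeping track of signs
(\emph{cf.} \cite[Chapters~9 and~10]{L}). The idea of looking at terms with
pairwise distinct indices is borrowed from the classical proof of that linear
independence, and we claim no novelty for it or for the bound $n\ge \ell$. Our
point is that, applied directly in $R_n$, it yields a left inverse and makes the
other steps unnecessary. In particular, we need no basis of $\FT(R)$, no
discussion of cyclic words with symmetries, and no reduction to finitely many
generators.

The paper is organized as follows. Section~\ref{S2} contains the definitions and
the standard homotopical facts needed to state the theorem. In
Section~\ref{S3}, we prove \eqref{intro2} and deduce the stabilization theorem
(Theorem~\ref{main}). Section~\ref{S4}, which is not needed for the main theorem,
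gives an explicit stable range for bigraded algebras; such a range was asked for
in \cite[Remarks~7.5.1]{BR}. No result of \cite{BR} is used in our proofs.

\section{Preliminaries}\label{S2}

\subsection{Notation and conventions}
The base field $k$ has characteristic zero. Complexes are $\mathbb Z$-graded,
differentials have degree $-1$, and commutators and commutativity are understood
in the graded sense. We write $\DGA_{k/k}$ for the category of augmented DG
algebras and $\cDGA_k$ for that of commutative DG algebras. For
$A\in\DGA_{k/k}$, the kernel of the augmentation $\varepsilon: A\to k$ is denoted
by $\bar A$. A DG algebra is \emph{free} if it is a tensor algebra once the
differential is forgotten. For a complex $C$, the K\"unneth formula and the
exactness of coinvariants of finite groups give
\begin{equation}\label{kun}
\HH_\bullet[\bL(C)]\ \cong\ \bL[\HH_\bullet(C)]\ .
\end{equation}

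\subsection{The trace subalgebra}\label{S2.2}
We recall the objects studied in \cite{BKR,BR}. For $A\in\DGA_{k/k}$ and
$n\ge1$, let $A_n$ be the commutative DG algebra generated by symbols $a_{ij}$
($a\in A$, $1\le i,j\le n$), linear in $a$ and of the same degree as $a$, with
\[
1_{ij}=\delta_{ij}\ ,\qquad (ab)_{ij}=\sum_{s=1}^n a_{is}\,b_{sj}\ ,\qquad
d(a_{ij})=(da)_{ij}\ .
\]
Thus morphisms $A_n\to B$ in $\cDGA_k$ are the same as DG algebra maps
$A\to\M_n(B)$. If $A$ is free on a set $X$ of homogeneous elements, then $A_n$ is
the free graded commutative algebra on the $x_{ij}$ with $x\in X$.

The \emph{cyclic functor} is $\FT(A):=\bar A/[\bar A,\bar A]$; we write $[a]$
for the class of $a\in\bar A$. The trace $\Tr_n[a]:=\sum_i a_{ii}$ is a map of
complexes $\FT(A)\to A_n$, and it extends to a map of DG algebras
\[
\bL\Tr_n:\ \bL[\FT(A)]\to A_n\ .
\]
Setting $a_{i,n+1}=a_{n+1,j}=0$ for all $a\in\bar A$ defines a morphism
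$A_{n+1}\to A_n$ that carries $\Tr_{n+1}$ to $\Tr_n$. In the limit, we get
$\bL\Tr_\infty:\bL[\FT(A)]\to\varprojlim A_n$. The \emph{trace subalgebra}
$A_\infty^{\Tr}$ is by definition the image of this map, so that we have a
natural surjection
\begin{equation}\label{surj}
\bL\Tr_\infty:\ \bL[\FT(A)]\ \twoheadrightarrow\ A_\infty^{\Tr}\ .
\end{equation}

\subsection{Derived functors}\label{S2.3}
We will use two standard facts.

(A) The categories $\DGA_{k/k}$ and $\cDGA_k$ are model categories, with
quasi-isomorphisms as weak equivalences and surjections as fibrations, and every
$A\in\DGA_{k/k}$ receives a surjective quasi-isomorphism from a free DG algebra
(see \cite{H}). If $A$ is cofibrant, this map splits; hence cofibrant objects are
retracts of free ones.

(B) Suppose that a functor $F$ between model categories sends acyclic
cofibrations between cofibrant objects to weak equivalences. Then $F$ has a total
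left derived functor, given by $\LL F(A)=F(QA)$, where $QA\to A$ is a cofibrant
resolution (see \cite[Section~9]{DS}).

The next lemma shows that (B) applies to $\FT$. It is well known (see \cite{FT}
and \cite[Section~3]{BKR}); we include the usual argument for completeness.

\begin{lemma}\label{cyc}
If $i:R\to S$ is an acyclic cofibration in $\DGA_{k/k}$, then $\FT(i)$ is a
quasi-isomorphism.
\end{lemma}

\begin{proof}
Since $R$ is fibrant, there is $p:S\to R$ with $pi=\id$. Let $\Omega=k[t,dt]$
with $|t|=0$. Evaluation at $t=0,1$ is a surjection
$k\oplus(\bar S\otimes\Omega)\to S\times_k S$. By the lifting property of $i$, the
map $(\id,ip):S\to S\times_kS$, whose composite with $i$ lifts to the constant
path, lifts to a morphism $S\to k\oplus(\bar S\otimes\Omega)$. As $\Omega$ is
commutative, this morphism induces a map $\FT(S)\to\FT(S)\otimes\Omega$ with values
$\id$ and $\FT(ip)$ at $t=0$ and $t=1$. The two evaluations agree on homology,
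both being left inverse to the quasi-isomorphism
$\FT(S)\to\FT(S)\otimes\Omega$. Hence $\FT(p)$ is inverse to $\FT(i)$ on homology.
\end{proof}

By a theorem of Feigin and Tsygan (\emph{loc.\ cit.}), for an ordinary augmented
algebra $A$, the homology of $\LL\FT(A)=\FT(QA)$ is the reduced cyclic homology
$\rHC_\bullet(A)$. We use the same notation for DG algebras. This identification
serves only to restate Theorem~\ref{main} in the form \eqref{intro1}.

\section{Stabilization theorem}\label{S3}

\subsection{Main theorem}
The following statement combines Theorems~4.1$(a)$ and~4.2 of \cite{BR}.

\begin{theorem}\label{main}
The functor $(\,\text{--}\,)_\infty^{\Tr}$ has a total left derived functor
\[
\LL(\,\text{--}\,)_\infty^{\Tr}:\ \Ho(\DGA_{k/k})\to\Ho(\cDGA_k)\ ,\qquad
A\mapsto (QA)_\infty^{\Tr}\ ,
\]
and $\bL\Tr_\infty$ induces an isomorphism of functors
$\,\bL(\LL\FT)\xrightarrow{\sim}\LL(\,\text{--}\,)_\infty^{\Tr}$.
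\end{theorem}

\begin{proof}
By Proposition~\ref{free} below, \eqref{surj} is an isomorphism for free DG
algebras. A retract of an isomorphism is an isomorphism, so by (A), the map
\eqref{surj} identifies the functors $\bL[\FT(\,\text{--}\,)]$ and
$(\,\text{--}\,)_\infty^{\Tr}$ on all cofibrant objects. The first of these
satisfies the hypothesis of (B), by Lemma~\ref{cyc} and \eqref{kun}. Hence so does
the second, and \eqref{surj} applied to $QA$ is the required natural isomorphism.
\end{proof}

\begin{proposition}\label{free}
If $R\in\DGA_{k/k}$ is free, then
$\bL\Tr_\infty:\bL[\FT(R)]\to R_\infty^{\Tr}$ is an isomorphism of DG algebras.
\end{proposition}

\subsection{Proof of Proposition~\ref{free}}\label{S3.2}
Only injectivity has to be proved, so we may ignore the differentials. Choose a
set $X$ of homogeneous free generators of $R$. Replacing $x$ by
$x-\varepsilon(x)$, we may assume that $X\subset\bar R$. Then $\FT(R)$ is spanned
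by the classes of nonempty words in $X$, subject to the relations
\[
[uv]=(-1)^{|u||v|}\,[vu]\ .
\]
These relations preserve the number of letters. Hence $\bL[\FT(R)]$ is graded by
\emph{length}, its component of length $\ell$ being spanned by the products
$[w^1]\cdots[w^m]$ with $\ell$ letters in total.

\begin{lemma}\label{key}
For each $n\ge1$, there is a linear map $\rho_n:R_n\to\bL[\FT(R)]$ such that
\[
\rho_n(\bL\Tr_n(f))\ =\ n(n-1)\cdots(n-\ell+1)\,f
\]
for all $\ell\ge 0$ and all $f\in\bL[\FT(R)]$ of length $\ell$.
\end{lemma}

\begin{proof}
For a word $w=x^1\cdots x^q$ and a sequence $I=(i_1,\ldots,i_q)$ in
$\{1,\ldots,n\}$, put
\[
w_I\ :=\ x^1_{i_1i_2}\,x^2_{i_2i_3}\cdots x^q_{i_qi_1}\ \in R_n\ .
\]
By the rule for multiplying matrices,
\begin{equation}\label{expand}
\bL\Tr_n\bigl([w^1]\cdots[w^m]\bigr)\ =
\sum_{I_1,\ldots,I_m} w^1_{I_1}\cdots w^m_{I_m}\ .
\end{equation}
The entries of $I_1,\ldots,I_m$ are the row indices of the variables in the
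product $w^1_{I_1}\cdots w^m_{I_m}$. Call this product \emph{simple} if these
entries are all distinct. A simple product has no repeated variable, so it is a
nonzero monomial. The nonzero monomials, taken up to sign, form a basis of $R_n$.
We define
\begin{equation}\label{rho}
\rho_n\bigl(w^1_{I_1}\cdots w^m_{I_m}\bigr)\ :=\ [w^1]\cdots[w^m]
\end{equation}
on simple products, and $\rho_n:=0$ on the monomials that are not, up to sign,
simple products.

To see that \eqref{rho} is consistent, draw $x_{ij}$ as an arrow $i\to j$
labelled by $x$. The arrows of a simple product form vertex-disjoint cycles, one
for each factor $w^s_{I_s}$. Thus the monomial determines its factors up to their
order and the choice of a starting vertex on each cycle. Interchanging two
adjacent factors $w_I$ and $w'_{I'}$ multiplies both the product and the
right-hand side of \eqref{rho} by $(-1)^{|w||w'|}$. Moving a starting vertex
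replaces a word $uv$ by $vu$, and multiplies both by $(-1)^{|u||v|}$. Hence
$\rho_n$ is well defined.

Now apply $\rho_n$ to \eqref{expand}, where the total length is $\ell$. A term
that is not simple has a repeated row index, so $\rho_n$ kills it. Each simple
term is sent to $[w^1]\cdots[w^m]$, and there are $n(n-1)\cdots(n-\ell+1)$ ways to
choose $\ell$ distinct indices in order.
\end{proof}

The scalar in Lemma~\ref{key} is nonzero for $\ell\le n$. Therefore
\begin{equation}\label{inj}
\text{\emph{$\bL\Tr_n$ is injective on the sum of the components of length
$\le n$.}}
\end{equation}
Every element of $\bL[\FT(R)]$ lies in this sum for $n$ large, so $\bL\Tr_\infty$
is injective. This proves Proposition~\ref{free}, and with it
Theorem~\ref{main}. \qed

\subsection{Stable representation homology}
For $A\in\DGA_{k/k}$, the \emph{stable representation homology}
$\HH_\bullet(A,\infty)^{\Tr}$ is the homology of $R_\infty^{\Tr}$, where $R=QA$.
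Since $R_\infty^{\Tr}\cong\bL[\FT(R)]$, there is a unique DG Hopf algebra
structure on $R_\infty^{\Tr}$ for which all traces are primitive. This is the
structure that \cite{BR} obtains from direct sums of matrices: indeed, the block
sum map $R_{m+n}\to R_m\otimes R_n$ sends $\Tr_{m+n}(c)$ to
$\Tr_m(c)\otimes1+1\otimes\Tr_n(c)$. Taking homology and using \eqref{kun}, we
recover \eqref{intro1}.

\begin{corollary}\label{hopf}
For every $A\in\DGA_{k/k}$, the trace induces an isomorphism of graded Hopf
algebras $\,\bL[\rHC_\bullet(A)]\cong\HH_\bullet(A,\infty)^{\Tr}$.
\end{corollary}

\subsubsection{Remarks}\label{rems}
1.\, Lemma~\ref{key} gives a formula for the inverse of the isomorphism in
Proposition~\ref{free}. If $F=(F_n)\in R_\infty^{\Tr}$, then the component of
length $\ell$ of its preimage is $(n-\ell)!/n!$ times the component of length
$\ell$ of $\rho_n(F_n)$, for any $n\ge\ell$.

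2.\, The bound in \eqref{inj} is sharp. For $R=k[x]$ with $|x|=0$, the
Cayley--Hamilton theorem and Newton's identities express $\Tr_n[x^{n+1}]$ through
traces of lower powers of $x$, which is a relation of length $n+1$.

\section{The stable range for bigraded DG algebras}\label{S4}

Let $A=\bigoplus_{r\ge0}A(r)$ be a \emph{bigraded DG algebra}, that is, a DG
algebra with an additional grading by \emph{weight}, preserved by the product
and the differential, such that $A(0)=k$. Let $R\to A$ be a weight-preserving
cofibrant resolution, with $R$ free on bihomogeneous generators of positive
weight. The group $\GL_n(k)$ acts on $R_n$ by conjugating the matrices
$(a_{ij})$, and we set $\HH_\bullet(A,n):=\HH_\bullet(R_n)$. By complete
reducibility, $\HH_\bullet(A,n)^{\GL_n}$ is the homology of $R_n^{\GL_n}$.

Assuming that $R$ has finitely many generators of each weight,
\cite[Theorem~7.5]{BR} shows that the weight $r$ part of this homology is stable
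for $n$ beyond some unspecified number $N(r)$. We can take $N(r)=r$, with no
finiteness assumption.

\begin{theorem}\label{range}
For $n\ge r$, the map $\bL\Tr_n:\bL[\FT(R)](r)\to R_n^{\GL_n}(r)$ is an
isomorphism of complexes. Consequently,
\[
\bL[\rHC_\bullet(A)](r)\ \cong\ \HH_\bullet(A,n)^{\GL_n}(r)\ ,\qquad n\ge r\ ,
\]
and the limit $\varprojlim R_n^{\GL_n}$, taken weight by weight, equals
$R_\infty^{\Tr}$.
\end{theorem}

\begin{proof}
An element of weight $r$ has components of length at most $r$, so injectivity
follows from \eqref{inj}.

For surjectivity we argue as Procesi does in \cite{P}. Let $e_{ij}\in\M_n(k)^*$
be the coordinate functions. The First Fundamental Theorem of invariant theory
(see \cite{P} or \cite[Chapter~9]{L}) states that the $\GL_n$-invariants in
$(\M_n(k)^*)^{\otimes\ell}$ are spanned by the tensors
\[
t_\sigma=\sum_{i_1,\ldots,i_\ell}
e_{i_1i_{\sigma(1)}}\otimes\cdots\otimes e_{i_\ell i_{\sigma(\ell)}}\ ,
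\qquad \sigma\in S_\ell\ .
\]
Let $V$ be the span of the generators of $R$. The polynomials of degree $\ell$ in
the $x_{ij}$ form the space of $S_\ell$-coinvariants of
$V^{\otimes\ell}\otimes(\M_n(k)^*)^{\otimes\ell}$, and symmetrization is a
$\GL_n$-equivariant section of the quotient map. Hence the invariant polynomials
are spanned by the images of the tensors
$x^1\otimes\cdots\otimes x^\ell\otimes t_\sigma$. By \eqref{expand}, such an image
is, up to sign, a product of traces, one for each cycle of $\sigma$.

The remaining assertions follow from \eqref{kun} and the compatibility of the
traces with the maps $R_{n+1}\to R_n$.
\end{proof}

By Remark~2 of Section~\ref{rems}, the range $n\ge r$ cannot be improved for
$A=k[x]$ with $x$ of weight one.

\end{document}
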